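\documentclass[a4paper,twoside,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}

\title{A short proof of the Pfaffian half-tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The half-tree theorem of de Tili\`ere writes the Pfaffian principal minors of a
skew-symmetric matrix with zero row sums as signed sums over the spanning
forests that contain a given perfect matching and pass a parity test, defined
by a trimming algorithm. We give a short proof of this theorem. One use of the
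row sums expands the Pfaffian along an alternating path, leaving a smaller
principal Pfaffian. Repeating the expansion produces each of the required
forests exactly once, and nothing else. The determinant and line-bundle
versions of the theorem follow in a few lines.
\end{abstract}

\section{Introduction}

We give a short proof of the principal minors Pfaffian half-tree theorem of
de Tili\`ere \cite{dT}, an analogue for skew-symmetric matrices of Kirchhoff's
matrix-tree theorem \cite{Kirchhoff}. The proof starts from the definition of
the Pfaffian and uses no other result. The theorem is recalled, in its full
generality, in Section~\ref{sec:11}. Section~\ref{sec:12} describes the plan of
the paper, and Section~\ref{sec:13} compares our argument with earlier work.

\subsection{Statement of main result}\label{sec:11}

Fix an even integer $n$. Set $V=\{1,\dots,n\}$, $R=\{n+1,\dots,n+r\}$ and
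$V^R=V\cup R$; the elements of $R$ are the \emph{roots}. Throughout,
$A^R=(a_{ij})_{i,j\in V^R}$ is a complex skew-symmetric matrix such that
\begin{equation}\label{equ:zero}
\sum_{j\in V^R}a_{ij}=0\quad\text{for all }i\in V^R,
\end{equation}
and $A$ is its principal submatrix indexed by $V$. By skew-symmetry, it is the
same to ask that the rows or the columns sum to zero. The graph $G^R$ has
vertex set $V^R$, and an edge $ij$ whenever $a_{ij}\neq0$. An oriented edge
$e=(i,j)$ has weight $a_e=a_{ij}$. We write $G$ for the subgraph induced by
$V$, and $\M$ for its set of perfect matchings.

A \emph{spanning forest} is a set $F$ of oriented edges of $G^R$ which has no
cycle, and in which exactly one edge leaves each vertex of $V$ and none leaves
a root. Following the edges of $F$ from any vertex thus leads to a root. The
forest is \emph{compatible} with $M_0\in\M$ if, orientations being ignored, it
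contains $M_0$. The other $n/2$ edges then form the \emph{half-forest}
$F\setminus M_0$. In a set of oriented edges, a \emph{leaf} is a vertex with an
outgoing edge and no incoming edge, and a \emph{fork} is a vertex with at least
two incoming edges.

\textbf{Trimming algorithm.} Given a spanning forest, repeat the following as
long as some edge remains, leaves and forks being those of the remaining edges.
Take the largest leaf $\ell$. Follow the edges from $\ell$, and stop on first
reaching a root, a fork, or a vertex smaller than $\ell$. Remove the edges of
the path just travelled.

\begin{defi}\label{def:C}
A spanning forest compatible with $M_0$ satisfies \emph{Condition}~(C) if every
path removed by the trimming algorithm has even length and begins with an edge
of $M_0$. The set of these forests is denoted by $\F(M_0)$. For
$F\in\F(M_0)$, list the edges of $M_0$, oriented as in $F$, as
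$(i_1,i_2),\dots,(i_{n-1},i_n)$, and let $\sigma_F$ be the permutation
$k\mapsto i_k$. Its sign does not depend on the order in which the edges are
listed.
\end{defi}

\textsc{Example}. Let $n=4$ and $r=1$, let $G^R$ be complete, and take
$M_0=\{14,23\}$. The tree made of $1\to4\to5$ and $2\to3\to4$ is trimmed into
the paths $234$ and $145$, so it belongs to $\F(M_0)$. The tree made of
$4\to1\to5$ and $2\to3\to5$ does not, since the first path removed is $41$.

\begin{thm}[Principal minors Pfaffian half-tree theorem \cite{dT}]
\label{thm:main}
For every perfect matching $M_0$ of $G$,
\[
\Pf(A)=\sum_{F\in\F(M_0)}\sgn(\sigma_F)\prod_{e\in F\setminus M_0}a_e .
\]
\end{thm}

Call a spanning forest \emph{even} if the trimming algorithm removes only paths
of even length, and let $\F$ be the set of even forests. Squaring the Pfaffian
gives the following.

\begin{cor}[\cite{dT}]\label{cor:det}
\[
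\det(A)=\sum_{M_0\in\M}\;\sum_{F\in\F(M_0)}\;\prod_{e\in F}a_e
=\sum_{F\in\F}\;\prod_{e\in F}a_e .
\]
\end{cor}

\subsection{Outline of the paper}\label{sec:12}

\begin{itemize}
\item \underline{Section \ref{sec:2}}. After fixing notations in
Section~\ref{sec:21}, we expand a principal Pfaffian along one alternating path
in Section~\ref{sec:22}. In Section~\ref{sec:23} we build forests path by path,
and check that the trimming algorithm removes the same paths in reverse order.
\item \underline{Section \ref{sec:3}}. Theorem~\ref{thm:main} is obtained in
Section~\ref{sec:31} by iterating the expansion. The last two sections are not
needed for it. They derive Corollary~\ref{cor:det} and its line-bundle version.
\end{itemize}

\subsection{Relation to earlier work}\label{sec:13}

Theorem~\ref{thm:main} arose from a comparison of dimer configurations and
spanning forests in the study of the critical Ising model. To our knowledge,
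its only previous proof is the original one \cite{dT}. That proof treats the
terms of the Pfaffian one at a time. A perfect matching is superimposed on
$M_0$, and \eqref{equ:zero} is used to open the doubled edges successively.
This creates cycles as well as trees. Odd cycles cancel by skew-symmetry. The
remaining outputs are sorted into five cases and characterized by means of two
reverse algorithms. Finally, an output with $k\geq1$ even cycles is shown to
arise $2^k$ times, with signs that add up to zero.

We apply \eqref{equ:zero} to the whole Pfaffian instead, \emph{before}
expanding it. This trades one of its indices for a vertex outside the index
set. The superimposition with $M_0$ then contains a path joining these two
vertices, and whatever lies off the path sums to a smaller Pfaffian. No
configuration with a cycle has to be described, counted or cancelled. The
original algorithm does give extra information, which is not part of the
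theorem and which we do not recover: it attaches a family of configurations to
each individual matching.

Several ingredients are borrowed. Growing a path from the smallest available
vertex is already the rule in \cite{dT}, and the argument of Lemma~\ref{lem:C}
is adapted from Section~3.2 of that paper. Adding paths to a forest in this
order is also familiar from Wilson's algorithm \cite{Wilson}. The word notation
for Pfaffians and the classical technique of following a path in two
superimposed matchings are taken from Knuth \cite{Knuth}. The exchange of
indices, Equation~\eqref{equ:exchange} below, is an instance of Jacobi's
Pfaffian form of Cramer's rule \cite[Section~6]{Knuth}. With a single root, it
says that all maximal principal Pfaffians agree up to sign, a fact used by
Masbaum and Vaintrob \cite{MV} in their matrix-tree theorem for $3$-graphs. For
determinants, an expansion along the path from a vertex to its root, also
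obtained from row sums, is the key step in Han's right-quantum matrix-tree
theorem \cite{Han}. Our contribution is to combine the exchange of indices with
the reference matching, in Lemma~\ref{lem:step}, and to observe that this
lemma generates exactly the forests of Theorem~\ref{thm:main}.

\section{From matchings to alternating paths}\label{sec:2}

A matching $M_0\in\M$ is fixed, and $v'$ denotes the partner of $v\in V$ in
$M_0$.

\subsection{Notations}\label{sec:21}

\textbf{Words.} If the word $\eta$ is a rearrangement of a word $\alpha$ with
distinct letters, $s(\alpha,\eta)$ is the sign of the permutation taking
$\alpha$ to $\eta$. When a subset of $V$ is used as a word, its elements are
listed in increasing order.

For a word $\alpha=x_1\cdots x_{2m}$ with letters in $V^R$, put
$[\alpha]=\Pf\,(a_{x_ix_j})_{1\le i,j\le 2m}$. Thus $[V]=\Pf(A)$ and
$[\emptyset]=1$. Exchanging two letters changes the sign of $[\alpha]$, so
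$[\alpha]=0$ if a letter is repeated. If the letters are distinct, the
definition of the Pfaffian reads
\begin{equation}\label{equ:pf}
[\alpha]=\sum_{M=\{y_1y_2,\dots,y_{2m-1}y_{2m}\}}
s(\alpha,y_1\cdots y_{2m})\;a_{y_1y_2}\cdots a_{y_{2m-1}y_{2m}}.
\end{equation}
Here $M$ runs over the perfect matchings of the subgraph of $G^R$ induced by
the letters of $\alpha$. The term of $M$ does not depend on how its edges are
ordered or oriented.

\textbf{Paths.} A path of $G^R$ has distinct vertices, and is written as the
word $\gamma$ of these vertices. We denote by $\gamma^\circ$ this word without
its last letter. A \emph{branch} of a non-empty set $U\subset V$ is a path
which starts at $\min U$, and whose last vertex is its only vertex outside $U$.
A branch is \emph{alternating} if it has the form
\[
\gamma=v_1v_1'\,v_2v_2'\cdots v_kv_k'\,v_{k+1},
\qquad\text{and we then set}\qquad
a_\gamma=a_{v_1'v_2}\,a_{v_2'v_3}\cdots a_{v_k'v_{k+1}} .
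\]
So $a_\gamma$ is the product of the weights of the edges of $\gamma$ that are
not in $M_0$.

\subsection{Expansion along one branch}\label{sec:22}

\begin{lem}\label{lem:step}
Let $U\subset V$ be a non-empty union of edges of $M_0$. Then
\[
[U]=\sum_{\gamma}s\bigl(U,\,\gamma^\circ\,(U\setminus\gamma)\bigr)\;
a_\gamma\;[U\setminus\gamma],
\]
where the sum is over the alternating branches $\gamma$ of $U$.
\end{lem}

\begin{proof}
Write the word $U$ as $v\beta$, where $v=\min U$. Each term of the Pfaffian
$[\beta u]$ involves the last letter $u$ in exactly one factor, of the form
$a_{xu}$ with $x$ in $\beta$. Hence $\sum_{u\in V^R}[\beta u]=0$ by
\eqref{equ:zero}. In this sum, the terms with $u$ in $\beta$ vanish. The term
$u=v$ equals $-[U]$, because $\beta$ has odd length. Therefore
\begin{equation}\label{equ:exchange}
[U]=\sum_{u\in V^R\setminus U}[\beta u].
\end{equation}

Fix $u\notin U$ and expand $[\beta u]$ by \eqref{equ:pf}. Superimpose a
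matching $M$ of this expansion on the edges of $M_0$ inside $U$. The vertex $v$
meets only an edge of $M_0$, the vertex $u$ meets only an edge of $M$, and each
vertex of $\beta$ meets one edge of each. So the component of $v$ is an
alternating branch $\gamma=v\delta u$ of $U$, where $\delta$ is the word of its
inner vertices.

The matchings $M$ that yield a given $\gamma$ consist of the consecutive pairs
of the word $\delta u$, together with an arbitrary perfect matching of
$W=U\setminus\gamma$. By \eqref{equ:pf}, their terms add up to
$s(\beta u,\delta uW)\,a_\gamma\,[W]$. Since $W$ has even length,
\[
s(\beta u,\delta uW)=s(\beta u,\delta Wu)=s(v\beta,v\delta W)
=s(U,\gamma^\circ W).
\]
Summing over $\gamma$ and $u$ proves the lemma.
\end{proof}

\textsc{Example}. With $M_0=\{14,23\}$ as before, Equation~\eqref{equ:exchange}
gives
\[
[1234]=[2345]=a_{45}\,[23]+a_{42}a_{35}-a_{43}a_{25}.
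\]
The three terms correspond to the branches $145$, $14235$ and $14325$.

\subsection{Geometric characterization of forests}\label{sec:23}

A \emph{branch sequence} is a sequence of paths $(\gamma_1,\dots,\gamma_N)$
such that, setting $U_1=V$ and $U_{i+1}=U_i\setminus\gamma_i$, each $\gamma_i$
is a branch of $U_i$, and $U_{N+1}=\emptyset$. The words $\gamma_i^\circ$ then
partition $V$, and each $\gamma_i$ ends at a root or at a vertex of some
$\gamma_h^\circ$ with $h<i$. The union of the paths is therefore a spanning
forest.

Conversely, every spanning forest $F$ comes from exactly one branch sequence.
Indeed, $F$ contains exactly one branch of $U_i$, found by following $F$ from
$\min U_i$ until it leaves $U_i$. We call the resulting paths
$\gamma_1,\dots,\gamma_N$ the \emph{branches of $F$}.

\begin{lem}\label{lem:trim}
The trimming algorithm removes the branches of $F$ in the order
$\gamma_N,\dots,\gamma_1$.
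\end{lem}

\begin{proof}
Suppose that the remaining edges are those of $\gamma_1,\dots,\gamma_j$, and
let $\ell=\min U_j$. Every leaf is the starting point of one of these branches,
and the starting points increase with the index. As
$\gamma_1,\dots,\gamma_{j-1}$ avoid $U_j$, the vertex $\ell$ is a leaf, hence
the largest one. For the same reason the inner vertices of $\gamma_j$ are not
forks. They are not roots and they exceed $\ell$, so the algorithm passes
through them. The last vertex of $\gamma_j$ is a root, or the starting point of
an earlier branch, which is smaller than $\ell$, or an inner vertex of an
earlier branch, which is then a fork. So the algorithm stops there, and removes
$\gamma_j$.
\end{proof}

\begin{lem}\label{lem:C}
A spanning forest belongs to $\F(M_0)$ if and only if all its branches are
alternating.
\end{lem}

\begin{proof}
If the branches are alternating, the forest contains $M_0$, because the words
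$\gamma_i^\circ$ partition $V$. Condition (C) holds by Lemma~\ref{lem:trim}.

Conversely, let $F\in\F(M_0)$. By Lemma~\ref{lem:trim} its branches have even
length, so their first, third, fifth,~\dots\ edges together form a perfect
matching of $G$. A forest contains at most one perfect matching of $G$, since
the union of two distinct ones contains a cycle. This matching is therefore
$M_0$, which means that the branches are alternating.
\end{proof}

\section{Proofs and corollaries}\label{sec:3}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:31}

Apply Lemma~\ref{lem:step} to $U=V$. Each set $U\setminus\gamma$ that appears
is again a union of edges of $M_0$, so we can apply the lemma to it, and
continue until the empty set is reached. The signs combine according to
$s(U,\gamma^\circ W)\,s(W,\eta)=s(U,\gamma^\circ\eta)$, and we obtain
\[
\Pf(A)=\sum_{(\gamma_1,\dots,\gamma_N)}
s(V,\gamma_1^\circ\cdots\gamma_N^\circ)\;a_{\gamma_1}\cdots a_{\gamma_N},
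\]
where the sum is over the branch sequences made of alternating branches. By
Lemma~\ref{lem:C}, these correspond bijectively to the forests $F\in\F(M_0)$.
The word $\gamma_1^\circ\cdots\gamma_N^\circ$ lists the edges of $M_0$ as they
are oriented in $F$, so the sign is $\sgn(\sigma_F)$. The product
$a_{\gamma_1}\cdots a_{\gamma_N}$ is $\prod_{e\in F\setminus M_0}a_e$. \qed

\textsc{Example}. A second application of Lemma~\ref{lem:step} gives
$[23]=a_{31}+a_{34}+a_{35}$, from the branches $231$, $234$ and $235$. Hence
\[
\Pf(A)=a_{45}a_{31}+a_{45}a_{34}+a_{45}a_{35}+a_{42}a_{35}-a_{43}a_{25},
\]
with one term for each of the five trees of $\F(M_0)$.

\begin{rem}
It is noted in \cite{dT} that different matchings $M_0$, or different
labelings, give different families of forests, with no evident reason for their
total weights to agree. In the proof above, $M_0$ serves only to group the
terms on the right of \eqref{equ:exchange}, and the labeling only to choose
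which index is exchanged.
\end{rem}

\subsection{Proof of Corollary \ref{cor:det}}\label{sec:32}

We use Cayley's identity $\det(A)=\Pf(A)^2$. Expand the first factor by
\eqref{equ:pf}, and multiply the term of each $M_0\in\M$ by the expression of
the second factor that Theorem~\ref{thm:main} gives for this $M_0$. For any
$F\in\F(M_0)$, the term of $M_0$ can be written as
$\sgn(\sigma_F)\prod_{e\in M_0}a_e$, with the edges oriented as in $F$. The two
signs cancel, and the first equality follows.

As in the proof of Lemma~\ref{lem:C}, an even forest contains exactly one
perfect matching of $G$, and its branches are alternating for this matching. So
$\F$ is the disjoint union of the sets $\F(M_0)$, which gives the second
equality. \qed

Note that $\det(A)=\sum_{F\in\F}\prod_{e\in F}a_e$ also holds when $n$ is odd.
The determinant is then zero, and there is no even forest because the lengths
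of the paths add up to $n$.

\subsection{Line-bundle version}\label{sec:33}

In \cite{dT}, a version in the spirit of Forman \cite{Forman} and Kenyon
\cite{Kenyon} is obtained by going back to the configurations with cycles
produced by the algorithm. We show that it can be deduced from
Corollary~\ref{cor:det} alone.

In this section $A$ itself is skew-symmetric with zero row sums, and $G$ is its
graph. Let $\psi_{ij}$ be complex numbers with $\psi_{ij}\psi_{ji}=1$, and let
$A^\psi=(a_{ij}\psi_{ij})$. For an oriented cycle $C$, put
$a(C)=\prod_{e\in C}a_e$, $\omega_C=\prod_{e\in C}\psi_e$, and
\[
w(C)=\begin{cases}
a(C)\,(\omega_C-\omega_C^{-1})&\text{if $|C|$ is odd,}\\
a(C)\,(2-\omega_C-\omega_C^{-1})&\text{if $|C|$ is even.}
\end{cases}
\]
Reversing $C$ multiplies $a(C)$ by $(-1)^{|C|}$ and inverts $\omega_C$, so
$w(C)$ does not depend on the orientation. For a family $\C$ of vertex-disjoint
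cycles, let $\F_\C$ be the set of even spanning forests obtained when the
vertices of $\C$ are taken as roots. The labels of the roots play no role in
the trimming algorithm.

\begin{cor}[\cite{dT}]\label{cor:bundle}
With $\C$ running over the families of vertex-disjoint unoriented cycles of $G$
of length at least $3$,
\[
\det(A^\psi)=\sum_{\C}\;\prod_{C\in\C}w(C)\sum_{F\in\F_\C}\;\prod_{e\in F}a_e .
\]
\end{cor}

\begin{proof}
In the expansion of $\det(A^\psi)$ over permutations, a cycle $C$ contributes
the factor $(-1)^{|C|-1}a(C)\,\omega_C$. Write $\omega_C=1+(\omega_C-1)$ and
multiply out. Let $\C$ be the family of cycles for which $\omega_C-1$ is
chosen. We may assume that they have length at least $3$, since $a(C)=0$ in
length $1$ and $\omega_C=1$ in length $2$. The other cycles form an arbitrary
permutation of the vertices outside $\C$, so they sum to the principal minor of
$A$ on these vertices. By Section~\ref{sec:32}, this minor is
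$\sum_{F\in\F_\C}\prod_{e\in F}a_e$. Finally, the two orientations of a cycle
$C\in\C$ together contribute
\[
(-1)^{|C|-1}a(C)\bigl((\omega_C-1)+(-1)^{|C|}(\omega_C^{-1}-1)\bigr)=w(C).
\qedhere
\]
\end{proof}

\end{document}
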